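\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{pr}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\n}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\lm}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\e}{\epsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\Vl}{V^{\otimes\ell}}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
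\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Simple modules and Jantzen filtrations]
{A direct proof of Suzuki's theorem on simple modules and Jantzen
filtrations for the degenerate affine Hecke algebra of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suzuki showed that the Arakawa--Suzuki functors $F_\lm$, from the
category $\cO$ of $\gl_n$ to modules over the degenerate affine Hecke
algebra $H_\ell$, respect simple modules and Jantzen filtrations. We give
an elementary proof which assumes nothing from the representation theory
of $H_\ell$. A telescoping sum shows that an explicit product of linear
factors in $H_\ell$ extracts the leading coefficient of a singular vector.
From this we obtain (i) that every submodule of $F_\lm(X)$ comes from a
submodule of $X$, (ii) the images of the simple modules, and (iii) the
correspondence of Jantzen filtrations for every deformation direction.
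Rogawski's conjecture then follows from the Jantzen conjecture, as in
Suzuki's work.
\end{abstract}

\maketitle

\section*{Introduction}

Let $V$ be the vector representation of $\gl_n$, and let $\lm$ be a weight
such that $\lm+\rho$ is dominant, possibly singular or non-integral.
Arakawa and Suzuki \cite{AS} made the space
\[
F_\lm(X)=\Hom_{\gl_n}(M(\lm),X\otimes\Vl)\qquad(X\in\cO)
\]
into a module over the degenerate affine Hecke algebra $H_\ell$. The
functor $F_\lm$ is exact, and it takes a Verma module $M(\mu)$ to a
standard module $\cM(\lm,\mu)$ or to zero. The main result of \cite{Su}
consists of the following two statements (Theorems 3.2.2 and 4.3.5 there).

\medskip\noindent
(A) If $\mu$ is admissible (Definition \ref{df;adm}), then
$F_\lm(L(\mu))$ is the unique simple quotient $\cL(\lm,\mu)$ of
$\cM(\lm,\mu)$. Otherwise $F_\lm(L(\mu))=0$.

\smallskip\noindent
(B) If $\mu$ is admissible, then for every deformation direction $F_\lm$
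carries the Jantzen filtration of $M(\mu)$ to that of $\cM(\lm,\mu)$.

\medskip
Let us recall how these have been proved. For $\ell=n$, (A) was obtained
in \cite{AS} by comparing two Kazhdan--Lusztig formulas. The proof in
\cite{Su} uses contravariant forms and three facts taken from Zelevinsky
\cite{Ze} and Rogawski \cite{Ro}: a standard module has a unique simple
quotient; this quotient contains a distinguished representation of the
symmetric group; and it determines its parameter. For (B) it also uses a
deformed block decomposition from \cite{GJ}. Orellana and Ram \cite{OR}
extended this method to quantum groups. Khoroshkin and Nazarov \cite{KN}
proved a Yangian version of (A) by means of Mickelsson algebras, a
generalized Harish-Chandra isomorphism and invariant theory. Jantzen
filtrations for Hecke algebras can also be computed with perverse sheaves;
see \cite{Gi,FH,Ci,Dr}.

In the present paper one identity replaces these tools. Write a singular
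vector of weight $\lm$ in $X\otimes\Vl$ as $v=\sum_\bj v_\bj\otimes u_\bj$,
where the $u_\bj$ form the standard basis of $\Vl$. Suppose that $X$ has no
weight above $\mu$ in a lexicographic order, and let $u_\bi$ be the basis
vector of weight $\lm-\mu$ with weakly increasing indices. We exhibit a
product $h$ of linear factors in the polynomial generators of $H_\ell$ such
that
\begin{equation*}
hv\equiv v_\bi\otimes u_\bi\pmod{\n^-(X\otimes\Vl)}.\tag{a}
\end{equation*}
The identity is proved one tensor factor at a time, by a telescoping sum
(\S\ref{ss;identity}). It has the following consequences.

\medskip\noindent
(i) Every $H_\ell$-submodule of $F_\lm(X)$ is $F_\lm(Y)$ for some
$Y\subseteq X$ (Theorem \ref{th;sub}). This gives at once that
$F_\lm(L(\mu))$ is simple or zero. Together with the vanishing criterion it
gives (A), and it proves the first and the third of the facts quoted above
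(Theorem \ref{th;simple}).

\smallskip\noindent
(ii) On a deformed standard module, (a) reads $hv=(v|\one)\one$, where
$\one$ is the generator. So the form that comes from the Verma module is,
up to a scalar, the only contravariant form. This leads to (B) (Theorem
\ref{th;Jantzen}).

\smallskip\noindent
(iii) The multiplicities in the layers of the two Jantzen filtrations
agree, whence Rogawski's conjecture (\S\ref{s;consequences}).

\medskip
The proofs of (A) and (B) use only the textbook facts listed in
\S\ref{ss;facts} and \S\ref{ss;forms}. The results of \cite{AS} that we
need are proved along the way. The Kazhdan--Lusztig polynomials in (iii)
come, as in \cite{Su}, from the theorem of Beilinson and Bernstein
\cite{BB}, which we quote. That last step requires a restriction on the
deformation direction; see Remark \ref{rem;direction}.

Several ideas are borrowed. The numerator of $h$ is the degenerate form of
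the polynomial factor in the Dipper--James--Mathas basis of a cyclotomic
Hecke algebra \cite{DJM}; for the relation of these algebras to $\cO$ see
\cite{BK}. The use of an operator of rank one to control submodules is
familiar from cellular algebras \cite{GL}. The triangular matrix behind
Lemma \ref{lem;step} appears in the computation of Casimir eigenvalues by
Perelomov and Popov \cite{PP}. In \S\ref{ss;pf_simple}, the vanishing
argument is that of \cite{AS}, and the norm estimate is of the kind used
for translation functors \cite{Ja,BG}. The first step in the proof of
Theorem \ref{th;Jantzen} is Suzuki's. Our contribution is the identity (a)
and the proof built on it.

\section{Preliminaries on $\gl_n$}

\subsection{Weights}
Let $\g=\gl_n=\n^-\oplus\ft\oplus\n^+$, with matrix units $e_{ab}$ and Weyl
group $W_n$. We identify $\ft^*$ with $\C^n$, with standard basis
$\e_1,\dots,\e_n$ and standard bilinear form $\bra\ ,\ \ket$. The positive
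roots are $\e_a-\e_b$ $(a<b)$. Put $\rho=\sum_a(\frac{n+1}2-a)\e_a$,
$w\circ\eta=w(\eta+\rho)-\rho$, and
\[
D=\{\lm\in\C^n\mid \bra\lm+\rho,\al\ket\notin\Z_{<0}
\text{ for every positive root }\al\}.
\]
{\it We fix $\lm\in D$ throughout the paper.}

Write $\nu>\eta$ if $\nu-\eta$ is a non-empty sum of positive roots. Write
$\nu\succ\eta$ if $\nu-\eta\in\Z^n\setminus\{0\}$ and its last non-zero
coordinate is negative. The order $\succ$ refines $>$, and it is total on
each coset of $\Z^n$.

Let $u_1,\dots,u_n$ be the standard basis of $V=\C^n$. For
$\bj=(j_1,\dots,j_\ell)$ put $u_\bj=u_{j_1}\otimes\cdots\otimes u_{j_\ell}$.
The set of weights of $\Vl$ is denoted by $\Lambda_\ell$.

\subsection{Standard facts}\label{ss;facts}
Let $M(\mu)$ be the Verma module with highest weight vector $v_\mu$, let
$L(\mu)$ be its simple quotient, and let $\chi_\mu$ be its central
character. Objects of the category $\cO$ have finite length. If $\al$ is a
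positive root with $\bra\mu+\rho,\al\ket\in\Z_{>0}$, we write
$\mu\to s_\al\circ\mu$. The following theorems of Harish-Chandra, Verma and
Bernstein--Gelfand--Gelfand can be found in \cite[\S1.10, \S5.1]{Hu}.

\begin{thm}\label{th;facts}
{\rm (i)} $\chi_\mu=\chi_\nu$ if and only if $\nu\in W_n\circ\mu$.

\smallskip\noindent
{\rm (ii)} If $\mu\to\nu$, then $M(\nu)$ embeds in $M(\mu)$ as a proper
submodule.

\smallskip\noindent
{\rm (iii)} If $L(\nu)$ is a composition factor of $M(\mu)$ and
$\nu\neq\mu$, then there is a chain $\mu\to\cdots\to\nu$.
\end{thm}

We also recall that each $\gamma\in\Lambda_\ell$ is an extremal weight of
a simple summand $E$ of $\Vl$, and that every weight $\gamma'$ of $E$
satisfies $|\gamma'|\leq|\gamma|$ in the Euclidean norm.

\subsection{Singular vectors and coinvariants}
We treat deformed and undeformed modules together. Fix an arbitrary
$\delta\in\C^n$, and put $A=\C[t]_{(t)}$ and $\eta^t=\eta+t\delta$. For a
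$\g\otimes A$-module $Y$, let $Y_\eta$ be the subspace on which $\ft$ acts
through $\eta^t$; its elements are said to have weight $\eta$. Let $\cO_A$
be the category of those $Y$ which are the direct sum of the $Y_\eta$ and
have, for each $\eta$, only finitely many weights $\nu>\eta$. It is closed
under subquotients and under tensoring with finite-dimensional
$\g$-modules. It contains the Verma modules $M(\mu^t)$ over $A$. It also
contains $\cO$, with $t$ acting by zero.

A vector is {\it singular} if $\n^+$ kills it, and $Y^{\n^+}_\eta$ denotes
the space of singular vectors of weight $\eta$. The symbol $\equiv$ between
elements of $Y$ always means congruence modulo $\n^-Y$. A central element
$z$ of $U(\g)$ lies in $U(\ft)+\n^-U(\g)\n^+$. Hence it acts on
$Y_\eta^{\n^+}$ and on $(Y/\n^-Y)_\eta$ by one and the same scalar
$\chi_{\eta^t}(z)\in A$, whose value at $t=0$ is $\chi_\eta(z)$.

\begin{lem}\label{lem;split}
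For $Y\in\cO_A$ we have $Y_\lm=Y_\lm^{\n^+}\oplus(\n^-Y)_\lm$. The functor
$Y\mapsto Y_\lm^{\n^+}$ is exact.
\end{lem}

\begin{proof}
First, no $\nu\succ\lm$ lies in $W_n\circ\lm$. Otherwise let $b$ be the
last index with $\nu_b\neq\lm_b$. Then $(\nu+\rho)_b=(\lm+\rho)_a$ for some
$a<b$, so $\bra\lm+\rho,\e_a-\e_b\ket=\nu_b-\lm_b\in\Z_{<0}$, contrary to
$\lm\in D$.

Let $\nu_1\succ\dots\succ\nu_r$ be the weights $\nu>\lm$ of $Y$. By Theorem
\ref{th;facts}-(i) there are central elements $z_k$ with
$\chi_{\nu_k}(z_k)\neq\chi_\lm(z_k)$. Put
\[
\pi=\prod_{k=1}^r\frac{z_k-\chi_{\nu_k^t}(z_k)}
{\chi_{\lm^t}(z_k)-\chi_{\nu_k^t}(z_k)},
\]
where the denominators are units of $A$. Let $Y_{(k)}$ be the submodule
generated by $Y_{\nu_1},\dots,Y_{\nu_k}$, with $Y_{(0)}=0$. The quotient
$Y_{(k)}/Y_{(k-1)}$ is generated by singular vectors of weight $\nu_k$, so
the $k$-th factor of $\pi$ kills it. Thus $\pi$ kills $Y_{(r)}$, which
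contains $\n^+Y_\lm$ and $(\n^-Y)_\lm$. It follows that $\pi$ maps $Y_\lm$
into $Y_\lm^{\n^+}$ and kills $(\n^-Y)_\lm$. Since $\pi$ is the identity on
$Y_\lm^{\n^+}$ and on $(Y/\n^-Y)_\lm$, we obtain the decomposition.
Finally, $Y_\lm^{\n^+}$ is left exact in $Y$ and $(Y/\n^-Y)_\lm$ is right
exact.
\end{proof}

For $y\in Y_\lm$, let $[y]$ be the unique singular vector of weight $\lm$
with $[y]\equiv y$. If $E$ is a finite-dimensional $\g$-module, then
$M(\mu^t)\otimes E$ is free over $U(\n^-)\otimes A$ on $v_\mu\otimes E$.
Therefore
\begin{equation}\label{eq;free}
E_{\lm-\mu}\otimes A\xrightarrow{\ \sim\ }
(M(\mu^t)\otimes E)^{\n^+}_\lm,\qquad u\mapsto[v_\mu\otimes u].
\end{equation}
The same holds with $M(\mu)$ and $\C$ in place of $M(\mu^t)$ and $A$.

\section{The algebra $H_\ell$ and its standard modules}

\subsection{The algebra}
Let $W_\ell$ be the symmetric group, with simple transpositions $s_k$. The
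{\it degenerate affine Hecke algebra} $H_\ell$ is the vector space
$\C[W_\ell]\otimes\C[x_1,\dots,x_\ell]$, in which both factors are
subalgebras and
\begin{equation}\label{eq;rel}
x_{k+1}=s_kx_ks_k+s_k,\qquad s_kx_m=x_ms_k\quad(m\neq k,k+1).
\end{equation}
Let $\iota$ be the anti-involution of $H_\ell$ which fixes all $s_k$ and
$x_k$.

\subsection{Standard modules}\label{ss;standard}
Let $\mu\in\lm-\Lambda_\ell$. There is a unique sequence
$\bi=(i_1\leq\dots\leq i_\ell)$ with $\lm-\mu=\e_{i_1}+\dots+\e_{i_\ell}$.
Let $W_\bi\subseteq W_\ell$ be its stabilizer, and put
\[
\zeta_k=(\mu^t+\rho)_{i_k}+\#\{m<k\mid i_m=i_k\}\in A.
\]
The subalgebra of $H_\ell\otimes A$ generated over $A$ by $W_\bi$ and the
$x_k$ acts on a free module $A\one$ by $w\one=\one$ and
$x_k\one=\zeta_k\one$. The induced $H_\ell\otimes A$-module is denoted by
$\cM(\lm^t,\mu^t)$. It has the $A$-basis $w\one$ $(w\in W_\ell/W_\bi)$. Its
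reduction modulo $t$ is the {\it standard module} $\cM(\lm,\mu)$. If
$\mu\notin\lm-\Lambda_\ell$, both modules are defined to be zero.

\begin{df}\label{df;adm}
A weight $\mu$ is {\it admissible} if $\mu\in\lm-\Lambda_\ell$ and
$\bra\mu+\rho,\al\ket\leq0$ for every positive root $\al$ with
$\bra\lm+\rho,\al\ket=0$.
\end{df}

Note that $\bra\mu+\rho,\al\ket$ is an integer for these $\al$, because
$\lm-\mu\in\Z^n$.

\section{The functor $F_\lm$}

\subsection{Construction}
We follow \cite{AS}. For $Y\in\cO_A$, the operator
\[
x=\sum_{a,b}e_{ab}\otimes e_{ba}+\frac{n-1}2
\]
on $Y\otimes V$ commutes with $\g$. For $X\in\cO_A$, let $x_k$ act on
$X\otimes\Vl$ as $x\otimes1^{\otimes(\ell-k)}$, where
$Y=X\otimes V^{\otimes(k-1)}$, and let $W_\ell$ permute the factors $V$.
The $x_k$ commute with one another, because $x_k$ commutes with the action
of $\g$ on $X\otimes V^{\otimes m}$ for all $m\geq k$. The relations
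\eqref{eq;rel} hold because $\sum e_{ab}\otimes e_{ba}$ is the flip on
$V\otimes V$. Thus $H_\ell$ acts on $X\otimes\Vl$, commuting with $\g$, and
we put
\[
F_\lm(X)=(X\otimes\Vl)^{\n^+}_\lm.
\]
For $X\in\cO$ this is the functor of the Introduction. By Lemma
\ref{lem;split}, $F_\lm$ is exact and the map $y\mapsto[y]$ is
$H_\ell$-linear. If $v=\sum_\bj v_\bj\otimes u_\bj$, we call the vectors
$v_\bj\in X$ the {\it coefficients} of $v$.

\subsection{Images of modules}
We prove the next three theorems in \S\S\ref{ss;pf_sub}--\ref{ss;pf_simple}.

\begin{thm}[cf.\ \cite{AS,Su}]\label{th;Verma}
For every $\mu$ we have $F_\lm(M(\mu^t))\cong\cM(\lm^t,\mu^t)$ and
$F_\lm(M(\mu))\cong\cM(\lm,\mu)$. For $\mu\in\lm-\Lambda_\ell$, the
generator $\one$ corresponds to $[v_\mu\otimes u_\bi]$.
\end{thm}

\begin{thm}\label{th;sub}
Let $X\in\cO$, and let $N$ be an $H_\ell$-submodule of $F_\lm(X)$. Then
$N=F_\lm(Y)$, where $Y\subseteq X$ is the submodule generated by the
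coefficients of the elements of $N$.
\end{thm}

\begin{thm}[cf.\ {\cite[Theorem 3.2.2]{Su}}]\label{th;simple}
{\rm (i)} If $\mu$ is admissible, then $\cM(\lm,\mu)$ has a unique simple
quotient $\cL(\lm,\mu)$, and $F_\lm(L(\mu))\cong\cL(\lm,\mu)$. Distinct
admissible weights give non-isomorphic modules $\cL(\lm,\mu)$.

\smallskip\noindent
{\rm (ii)} If $\mu$ is not admissible, then $F_\lm(L(\mu))=0$.
\end{thm}

\subsection{The leading coefficient of a singular vector}
\label{ss;identity}
We begin with a single factor $V$.

\begin{lem}\label{lem;step}
Let $Y\in\cO_A$, $\eta\in\C^n$ and $1\leq i\leq n$. Assume that
$Y_{\eta-\e_b}=0$ for all $b>i$, and put $q_a=(\eta^t+\rho)_a-1$.

\smallskip\noindent
{\rm (i)} If $y\in Y_{\eta-\e_i}$ and $y\equiv0$, then
$y\otimes u_i\equiv0$.

\smallskip\noindent
{\rm (ii)} If $y\in Y_{\eta-\e_i}$, then
$x(y\otimes u_i)\equiv q_i\,y\otimes u_i$.

\smallskip\noindent
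{\rm (iii)} If $v=\sum_av_a\otimes u_a$ is singular of weight $\eta$, then
$v_i$ is singular and
\[
\prod_{a<i}(x-q_a)\,v\equiv\prod_{a<i}(q_i-q_a-1)\;v_i\otimes u_i.
\]
\end{lem}

\begin{proof}
(i) We may assume that $y=e_{ba}y'$ with $b>a$ and $y'$ a weight vector.
Then $y\otimes u_i\equiv-\delta_{ai}\,y'\otimes u_b$. If $a=i$, then
$y'\in Y_{\eta-\e_b}=0$.

(ii) Let $y\in Y_{\eta-\e_a}$, for any $a$. By definition
\[
x(y\otimes u_a)=\sum_be_{ab}y\otimes u_b+\tfrac{n-1}2\,y\otimes u_a.
\]
The term $b=a$ of the sum is $(\eta^t_a-1)y\otimes u_a$. Each of the $a-1$
terms with $b<a$ is congruent to $-y\otimes u_a$. Since
$\rho_a=\frac{n-1}2-(a-1)$, we get
\begin{equation}\label{eq;tri}
(x-q_a)(y\otimes u_a)\equiv\sum_{b>a}e_{ab}y\otimes u_b.
\end{equation}
For $a=i$ the right side vanishes, as $e_{ib}y\in Y_{\eta-\e_b}$.

(iii) For $a<b$, the equation $e_{ab}v=0$ says that
$e_{ab}v_c=-\delta_{ac}v_b$ for all $c$. Since $v_b=0$ for $b>i$, the
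vector $v_i$ is singular. Put $p_a=\sum_{b\geq a}v_b\otimes u_b$, so that
$p_1=v$ and $p_i=v_i\otimes u_i$. With $y=v_a$, the congruence
\eqref{eq;tri} becomes $(x-q_a)(p_a-p_{a+1})\equiv-p_{a+1}$, that is,
\[
(x-q_a)\,p_a\equiv(x-q_a-1)\,p_{a+1}.
\]
The operator $x$ preserves congruences, so these relations telescope to
\[
\prod_{a<i}(x-q_a)\,p_1\equiv\prod_{a<i}(x-q_a-1)\,p_i.
\]
Now apply (ii).
\end{proof}

Let $\mu\in\lm-\Lambda_\ell$, with $\bi$ and $\zeta_k$ as in
\S\ref{ss;standard}. Define $h\in H_\ell\otimes A$ by
\begin{equation}\label{eq;h}
h=h_1\cdots h_\ell,\qquad
h_k=\prod_{a<i_k}\frac{x_k-(\lm^t+\rho)_a+1}{\zeta_k-(\lm^t+\rho)_a}.
\end{equation}
At $t=0$, each denominator has the form $-\bra\lm+\rho,\e_a-\e_{i_k}\ket-m$
with $m\in\Z_{>0}$. It is therefore a unit of $A$, because $\lm\in D$.

\begin{pr}\label{pr;key}
Suppose that $X\in\cO_A$ has no weight $\nu\succ\mu$.

\smallskip\noindent
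{\rm (i)} For $y\in X_\mu$ we have
$x_k[y\otimes u_\bi]=\zeta_k[y\otimes u_\bi]$ $(1\leq k\leq\ell)$.

\smallskip\noindent
{\rm (ii)} For $v\in F_\lm(X)$ we have $hv=[v_\bi\otimes u_\bi]$.
\end{pr}

\begin{proof}
For $1\leq k\leq\ell$ we apply Lemma \ref{lem;step} to
\[
Y=X\otimes V^{\otimes(k-1)},\qquad
\eta=\mu+\e_{i_1}+\dots+\e_{i_k},\qquad i=i_k.
\]
To check its hypothesis, suppose that
$\eta-\e_b=\nu+\e_{j_1}+\dots+\e_{j_{k-1}}$ with $b>i_k$. Then the
coordinates of $\nu-\mu$ of index greater than $i_k$ are $\leq0$, and the
$b$-th is negative. So $\nu\succ\mu$, and $\nu$ is not a weight of $X$.
Since $\bi$ is weakly increasing, we have $q_a=(\lm^t+\rho)_a-1$ for
$a<i_k$, and $q_{i_k}=\zeta_k$.

By part (i) of the lemma, a congruence of weight $\eta$ in
$X\otimes V^{\otimes k}$ remains true after tensoring with
$u_{i_{k+1}},\dots,u_{i_\ell}$ in turn. Hence part (ii) of the lemma gives
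(i).

For (ii), let $v^{(k)}\in X\otimes V^{\otimes k}$ be the coefficient of
$u_{i_{k+1}}\otimes\dots\otimes u_{i_\ell}$ in $v$. Thus $v^{(\ell)}=v$ and
$v^{(0)}=v_\bi$. By part (iii) of the lemma and descending induction on
$k$, each $v^{(k)}$ is singular and
$h_kv^{(k)}\equiv v^{(k-1)}\otimes u_{i_k}$. Therefore
\[
h_k\bigl(v^{(k)}\otimes u_{i_{k+1}}\otimes\dots\otimes u_{i_\ell}\bigr)
\equiv v^{(k-1)}\otimes u_{i_k}\otimes\dots\otimes u_{i_\ell}.
\]
Applying $h_\ell,\dots,h_1$ in turn, we obtain
$hv\equiv v_\bi\otimes u_\bi$.
\end{proof}

\subsection{Proofs of Theorems \ref{th;Verma} and \ref{th;sub}}
\label{ss;pf_sub}

\begin{proof}[Proof of Theorem \ref{th;Verma}]
By \eqref{eq;free}, $F_\lm(M(\mu^t))$ is zero unless
$\mu\in\lm-\Lambda_\ell$. In that case it has the $A$-basis
$w[v_\mu\otimes u_\bi]$ $(w\in W_\ell/W_\bi)$, and $W_\bi$ fixes
$[v_\mu\otimes u_\bi]$. By Proposition \ref{pr;key}-(i), there is a
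homomorphism from $\cM(\lm^t,\mu^t)$ with
$\one\mapsto[v_\mu\otimes u_\bi]$. It takes a basis to a basis. The same
argument applies to $M(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th;sub}]
Clearly $N\subseteq F_\lm(Y)$, so we may assume that $X=Y$. We use
induction on the length of $X$, the case $X=0$ being trivial.

Let $C$ be the span of the coefficients of the elements of $N$. It is
$\ft$-stable, with weights in $\lm-\Lambda_\ell$. It is also $\n^+$-stable,
because $N$ consists of singular vectors. Hence $X=U(\n^-)C$. Let $\mu$ be
the greatest weight of $C$ for $\succ$. Then $X$ has no weight
$\nu\succ\mu$.

The space $C_\mu$ is spanned by the $v_\bj$ with $v\in N$ and $\bj$ a
rearrangement of $\bi$. As $N$ is $W_\ell$-stable, this means that
$C_\mu=\{v_\bi\mid v\in N\}$. By Proposition \ref{pr;key}-(ii), $N$
contains $[C_\mu\otimes u_\bi]$, and hence it contains
$[C_\mu\otimes(\Vl)_{\lm-\mu}]$.

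The submodule $X'=U(\g)C_\mu\neq0$ is a quotient of a direct sum of copies
of $M(\mu)$. By exactness and \eqref{eq;free},
\[
F_\lm(X')=[C_\mu\otimes(\Vl)_{\lm-\mu}]\subseteq N.
\]
The coefficients of $N/F_\lm(X')\subseteq F_\lm(X/X')$ generate $X/X'$. By
induction $N/F_\lm(X')=F_\lm(X/X')$, and so $N=F_\lm(X)$.
\end{proof}

\subsection{Proof of Theorem \ref{th;simple}}\label{ss;pf_simple}
We start with (ii). If $\mu\notin\lm-\Lambda_\ell$, then already
$F_\lm(M(\mu))=0$. Otherwise there is a positive root $\al$ with
$\bra\lm+\rho,\al\ket=0$ and $\mu\to s_\al\circ\mu$. Since
$\lm-s_\al\circ\mu=s_\al(\lm-\mu)$, the spaces $F_\lm(M(s_\al\circ\mu))$
and $F_\lm(M(\mu))$ have the same dimension by \eqref{eq;free}. Thus the
embedding of Theorem \ref{th;facts}-(ii) induces an isomorphism
\begin{equation}\label{eq;swap}
\cM(\lm,s_\al\circ\mu)\cong\cM(\lm,\mu).
\end{equation}
As $L(\mu)$ is a quotient of $M(\mu)/M(s_\al\circ\mu)$, we get
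$F_\lm(L(\mu))=0$.

Now let $\mu$ be admissible. We first show that $F_\lm(L(\mu))\neq0$. Let
$E$ be a simple summand of $\Vl$ with extremal weight $\lm-\mu$. The
functor $F^E(X)=(X\otimes E)_\lm^{\n^+}$ is an exact subfunctor of $F_\lm$,
and $F^E(M(\nu))\cong E_{\lm-\nu}$ by \eqref{eq;free}. If
$\nu\in\lm+\Z^n$ and $\nu\to s_\al\circ\nu$, then
$\bra\lm+\rho,\al\ket$ is an integer, necessarily non-negative, and
\[
|\lm-s_\al\circ\nu|^2-|\lm-\nu|^2
=2\bra\nu+\rho,\al\ket\bra\lm+\rho,\al\ket\geq0.
\]
For $\nu=\mu$ the inequality is strict, by admissibility. By Theorem
\ref{th;facts}-(iii), every composition factor $L(\nu)$ of $M(\mu)$ with
$\nu\neq\mu$ therefore satisfies $|\lm-\nu|>|\lm-\mu|$. Then
$E_{\lm-\nu}=0$, so $F^E(L(\nu))=0$. Since $F^E(M(\mu))\neq0$, we conclude
that $F^E(L(\mu))\neq0$.

Let $R$ be the maximal proper submodule of $M(\mu)$. We have just seen that
$F_\lm(R)$ is a proper submodule of $F_\lm(M(\mu))$. By Theorem
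\ref{th;sub} it contains every proper submodule. Hence
$F_\lm(L(\mu))=F_\lm(M(\mu))/F_\lm(R)$ is the unique simple quotient of
$\cM(\lm,\mu)$.

Finally, let $\mu\neq\nu$ be admissible. The only submodules of
$L(\mu)\oplus L(\nu)$ are $0$, the two summands and the whole module. The
graph of an isomorphism $F_\lm(L(\mu))\to F_\lm(L(\nu))$ would not be the
image of any of them under $F_\lm$, contrary to Theorem \ref{th;sub}.
\qed

\begin{rem}
In \eqref{eq;swap}, the weight $s_\al\circ\mu<\mu$ again lies in the finite
set $\lm-\Lambda_\ell$. By iteration, every non-zero $\cM(\lm,\mu)$ is
isomorphic to a standard module with admissible parameter, and this
parameter is unique by Theorem \ref{th;simple}-(i). So nothing is lost by
considering only admissible weights from now on.
\end{rem}

\section{The Jantzen filtration}

\subsection{Contravariant forms}\label{ss;forms}
All forms are $A$-bilinear with values in $A$. A form on a
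$\g\otimes A$-module is {\it contravariant} if $e_{ab}$ is adjoint to
$e_{ba}$ for all $a,b$. A form on an $H_\ell\otimes A$-module is
{\it contravariant} if each $g\in H_\ell$ is adjoint to $\iota(g)$. For a
module $Z$ with a contravariant form, put
\[
Z^j=\{v\in Z\mid(v|Z)\subseteq t^jA\}\qquad(j\geq0).
\]
These are submodules. Their images in $Z/tZ$ form the {\it Jantzen
filtration} of $Z/tZ$.

The module $M(\mu^t)$ has a unique contravariant form with
$(v_\mu|v_\mu)=1$. It defines the filtration $\{M(\mu)_j\}$, and
$M(\mu)/M(\mu)_1=L(\mu)$; see \cite[\S\S3.14--3.15, \S5.7]{Hu}. For a
standard module, we define $\{\cM(\lm,\mu)_j\}$ by means of any
contravariant form on $\cM(\lm^t,\mu^t)$ which is non-zero modulo $t$. The
form used in \cite{Su} is of this kind. The next theorem shows that the
choice does not matter.

\subsection{Comparison of the filtrations}

\begin{thm}[cf.\ {\cite[Theorem 4.3.5]{Su}}]\label{th;Jantzen}
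Let $\mu$ be admissible, and let $\delta$ be arbitrary. Then
$\cM(\lm^t,\mu^t)$ has a contravariant form which is non-zero modulo $t$,
and this form is unique up to a unit of $A$. Moreover
\[
F_\lm(M(\mu)_j)=\cM(\lm,\mu)_j\qquad(j\geq0).
\]
\end{thm}

\begin{proof}
Put $M=M(\mu^t)$ and $\cM=F_\lm(M)=\cM(\lm^t,\mu^t)$. Give
$Y=M\otimes\Vl$ the product form, with the $u_\bj$ orthonormal. It is
contravariant for $\g$. It is also contravariant for $H_\ell$, because the
$s_k$ and $x_k$ are self-adjoint. We restrict it to $\cM$.

A vector $v\in\cM$ is orthogonal to $\n^-Y$ and to $Y_\eta$ for
$\eta\neq\lm$. Hence $(v|Y)=(v|\cM)$ by Lemma \ref{lem;split}, and
\[
v\in\cM^j\iff(v|Y)\subseteq t^jA\iff v_\bj\in M^j\text{ for all }\bj
\iff v\in F_\lm(M^j).
\]
Since $F_\lm$ is exact and $A$-linear, the image of $\cM^j=F_\lm(M^j)$ in
$\cM/t\cM=F_\lm(M(\mu))$ is $F_\lm(M(\mu)_j)$. For $j=1$ this image is a
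proper submodule, because $F_\lm(L(\mu))\neq0$. So the form on $\cM$ is
non-zero modulo $t$, and the filtration it defines is
$\{F_\lm(M(\mu)_j)\}$.

It remains to prove uniqueness. For $v\in\cM$ we have
$v_\bi=(v|v_\mu\otimes u_\bi)v_\mu=(v|\one)v_\mu$. Thus Proposition
\ref{pr;key}-(ii) reads
\[
hv=(v|\one)\one.
\]
Since $\one$ generates $\cM$ and the form is non-zero modulo $t$, there is
a vector $v'$ with $(v'|\one)=1$, that is, $hv'=\one$. Let $B$ be any
contravariant form on $\cM$. As $\iota(h)=h$, we get
\[
B(v,\one)=B(v,hv')=B(hv,v')=c\,(v|\one),\qquad c=B(\one,v').
\]
Using once more that $\one$ generates $\cM$, we obtain $B=c\,(\ |\ )$. If
$B$ is non-zero modulo $t$, then $c$ is a unit.
\end{proof}

\section{Consequences}\label{s;consequences}

\subsection{Multiplicities}
Write $[M:L]$ for a composition multiplicity, and $\gr_j$ for the $j$-th
layer of a Jantzen filtration.

\begin{thm}\label{th;mult}
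Let $\mu$ and $\nu$ be admissible. For every $\delta$ and every $j\geq0$,
\[
[\gr_j\cM(\lm,\mu):\cL(\lm,\nu)]=[\gr_jM(\mu):L(\nu)].
\]
Likewise $[\cM(\lm,\mu):\cL(\lm,\nu)]=[M(\mu):L(\nu)]$.
\end{thm}

\begin{proof}
By Theorem \ref{th;simple}, $F_\lm$ takes each simple module to a simple
module or to zero, and only $L(\nu)$ goes to $\cL(\lm,\nu)$. By exactness,
$[F_\lm(X):\cL(\lm,\nu)]=[X:L(\nu)]$ for all $X\in\cO$. Take $X=M(\mu)$, or
take $X=\gr_jM(\mu)$ and use Theorem \ref{th;Jantzen}.
\end{proof}

\subsection{Rogawski's conjecture}
Let $\mu\in D$. Its integral Weyl group $W^\mu$ is generated by the $s_\al$
with $\bra\mu,\al\ket\in\Z$. Let $l$ and $P_{w,y}(q)$ be the length
function and the Kazhdan--Lusztig polynomials of $W^\mu$. Let $W[\eta]$
denote the stabilizer of $\eta$ in $W_n$. We quote the Jantzen conjecture
in the form recalled in \cite[\S5.3]{Su} and \cite[\S2]{OR}, for the
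classical direction.

\begin{thm}[\cite{BB}; see also \cite{GJ}]\label{th;BB}
Let $\delta=\rho$ and $\mu\in D$. If $w,y\in W^\mu$ are longest in
$wW[\mu+\rho]$ and $yW[\mu+\rho]$ respectively, then
\begin{equation}\label{eq;BB}
\sum_{j\geq0}[\gr_jM(w\circ\mu):L(y\circ\mu)]\,q^{(l(y)-l(w)-j)/2}
=P_{w,y}(q).
\end{equation}
\end{thm}

\begin{thm}[cf.\ \cite{Ro,Gi,Su}]\label{th;Rog}
Let $\mu\in D$, and let $w,y\in W^\mu$ be such that $\lm-w\circ\mu$ and
$\lm-y\circ\mu$ lie in $\Lambda_\ell$. Assume that $w$ and $y$ are longest
in their double cosets for $W[\lm+\rho]$ on the left and $W[\mu+\rho]$ on
the right. Then, for $\delta=\rho$ and for every other direction for which
\eqref{eq;BB} holds,
\[
\sum_{j\geq0}[\gr_j\cM(\lm,w\circ\mu):\cL(\lm,y\circ\mu)]\,
q^{(l(y)-l(w)-j)/2}=P_{w,y}(q).
\]
\end{thm}

\begin{proof}
Since $\lm-\mu\in\Z^n$, the weights $\lm$ and $\mu$ have the same integral
roots. Let $\al$ be a positive root with $\bra\lm+\rho,\al\ket=0$. Then
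$l(s_\al w)<l(w)$, so $w^{-1}\al$ is a negative integral root. Hence
$\bra w\circ\mu+\rho,\al\ket=\bra\mu+\rho,w^{-1}\al\ket\leq0$. Thus
$w\circ\mu$ is admissible, and so is $y\circ\mu$. Now combine Theorem
\ref{th;mult} with \eqref{eq;BB}.
\end{proof}

\begin{rem}\label{rem;direction}
In \cite[\S5.3]{Su} the last formula is stated for every $\delta$ for which
the deformed form is non-degenerate, on the ground that the filtration does
not depend on such a $\delta$. This independence is false. Williamson
\cite{Wi} found a regular non-dominant direction for $\mathfrak{sl}_4$ that
changes the Jantzen layers. Ciubotaru \cite[Appendix A]{Ci} transferred the
example to $H_{16}$ and pointed out the conflict with
\cite[Proposition 5.3.2]{Su}. We therefore do not claim Theorem
\ref{th;Rog} for all such directions. Theorems \ref{th;Jantzen} and
\ref{th;mult} are not affected, and they hold for every $\delta$.
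\end{rem}

\begin{thebibliography}{DJM}

\bibitem[AS]{AS} T.~Arakawa and T.~Suzuki, {\it Duality between
$\mathfrak{sl}_n(\C)$ and the degenerate affine Hecke algebra}, J. Algebra
{\bf 209} (1998), 288--304; arXiv:q-alg/9710037.

\bibitem[BB]{BB} A.~Beilinson and J.~Bernstein, {\it A proof of Jantzen
conjectures}, Adv. Soviet Math. {\bf 16}, Part 1 (1993), 1--50.

\bibitem[BG]{BG} J.~Bernstein and S.~Gelfand, {\it Tensor products of
finite and infinite dimensional representations of semisimple Lie
algebras}, Compositio Math. {\bf 41} (1980), 245--285.

\bibitem[BK]{BK} J.~Brundan and A.~Kleshchev, {\it Schur--Weyl duality for
higher levels}, Selecta Math. (N.S.) {\bf 14} (2008), 1--57.

\bibitem[Ci]{Ci} D.~Ciubotaru, {\it Jantzen filtrations for graded affine
Hecke algebras}, arXiv:2609.03651.

\bibitem[DJM]{DJM} R.~Dipper, G.~James and A.~Mathas, {\it Cyclotomic
$q$-Schur algebras}, Math. Z. {\bf 229} (1998), 385--416.

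\bibitem[Dr]{Dr} J.~Droschl, {\it Generalized Jantzen filtration,
hyperbolic restriction, and characteristic cycles}, arXiv:2608.29312.

\bibitem[FH]{FH} R.~Fujita and D.~Hernandez, {\it Monoidal Jantzen
filtrations}, arXiv:2402.13544.

\bibitem[GJ]{GJ} O.~Gabber and A.~Joseph, {\it Towards the
Kazhdan--Lusztig conjecture}, Ann. Sci. \'Ecole Norm. Sup. {\bf 14} (1981),
261--302.

\bibitem[Gi]{Gi} V.~Ginzburg, {\it Geometrical aspects of representation
theory}, Proc. Internat. Congress Math. (Berkeley, 1986), 840--848.

\bibitem[GL]{GL} J.~Graham and G.~Lehrer, {\it Cellular algebras}, Invent.
Math. {\bf 123} (1996), 1--34.

\bibitem[Hu]{Hu} J.~E.~Humphreys, {\it Representations of semisimple Lie
algebras in the BGG category $\cO$}, Grad. Stud. Math. {\bf 94}, Amer.
Math. Soc., 2008.

\bibitem[Ja]{Ja} J.~C.~Jantzen, {\it Moduln mit einem h\"ochsten Gewicht},
Lecture Notes in Math. {\bf 750}, Springer, 1979.

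\bibitem[KN]{KN} S.~Khoroshkin and M.~Nazarov, {\it Mickelsson algebras and
representations of Yangians}, Trans. Amer. Math. Soc. {\bf 364} (2012),
1293--1367; arXiv:0912.1101.

\bibitem[OR]{OR} R.~Orellana and A.~Ram, {\it Affine braids, Markov traces
and the category $\cO$}, arXiv:math/0401317.

\bibitem[PP]{PP} A.~M.~Perelomov and V.~S.~Popov, {\it Casimir operators
for semisimple Lie groups}, Math. USSR Izv. {\bf 2} (1968), 1313--1335.

\bibitem[Ro]{Ro} J.~D.~Rogawski, {\it On modules over the Hecke algebra of
a $p$-adic group}, Invent. Math. {\bf 79} (1985), 443--465.

\bibitem[Su]{Su} T.~Suzuki, {\it Rogawski's conjecture on the Jantzen
filtration for the degenerate affine Hecke algebra of type $A$}, Represent.
Theory {\bf 2} (1998), 393--409; arXiv:math/9805035.

\bibitem[Wi]{Wi} G.~Williamson, {\it Local Hodge theory of Soergel
bimodules}, Acta Math. {\bf 217} (2016), 341--404; arXiv:1410.2028.

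\bibitem[Ze]{Ze} A.~Zelevinsky, {\it Induced representations of reductive
$p$-adic groups II}, Ann. Sci. \'Ecole Norm. Sup. {\bf 13} (1980),
165--210.

\end{thebibliography}

\end{document}
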